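# Extremal continua of the modulus metric are Jordan arcs, smooth almost everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modulus metric of a domain in $\mathbb R^n$ is the infimum of the conformal capacities of continua joining two given points. Pouliasis and Solynin conjectured that a continuum attaining this infimum is a smooth Jordan arc. For $n\ge3$ they noted that it was not even known whether it can have interior points. We prove that every such continuum is a Jordan arc of bounded turning, and that it is of class $C^{1,\gamma}$ outside a closed porous set of equilibrium measure zero. If the two points are close to each other, the exceptional set consists of the endpoints alone.

## 1. The modulus metric and its extremal continua

Let $D\subset\mathbb R^n$ be a domain whose boundary has positive conformal capacity. For a compact set $K\subset D$, let $\operatorname{cap}(D,K)$ be the infimum of $\int|\nabla u|^n$ over all $u\in C_0^\infty(D)$ with $u\ge1$ on $K$. The *modulus metric* is
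$$\mu_D(a,b)=\inf\{\operatorname{cap}(D,K):\ K\subset D\text{ is a continuum containing }a\text{ and }b\}.$$
Jordan arcs give the same infimum [PS, Lemma 6]. A continuum attaining it is called a *$\mu_D$-minimizer*. One exists whenever $a$ and $b$ lie in a closed ball contained in $D$ [PS, Lemma 9].

Ferrand, Martin and Vuorinen [FMV] conjectured that isometries of $\mu_D$ are conformal. This was proved by Betsakos and Pouliasis [BP] for $n=2$, and by Pouliasis and Solynin [PS] in all dimensions. The latter proof applies polarization to minimizers without determining what they look like. Its authors conjectured that every minimizer is a smooth Jordan arc [PS, Problem 2], and remarked that even irreducibility and the absence of interior points were open for $n\ge3$.

This is a spatial version of Chebotarev's problem on continua of minimal capacity. In the plane such problems are solved by quadratic differentials; see [St]. In space, extremal continua have been identified in special configurations by symmetrization; see [Du], [GP]. The closest regularity theorems known to us concern connected sets minimizing the $p$-compliance plus the length [CLLS], [BL], [Bu]. There the length term makes the set rectifiable from the outset. Our problem has no such term.

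We denote by $\nu$ the *equilibrium measure* of $(D,K)$, that is, the Riesz measure of its potential function.

**Theorem 1.** *Let $n\ge3$ and let $K$ be a $\mu_D$-minimizer for points $a\ne b$. Then $K$ is a Jordan arc with endpoints $a$ and $b$. It has bounded turning: there is $C$ such that the subarc between any $z,z'\in K$ has diameter at most $C|z-z'|$. The measure $\nu$ is doubling on $K$.*

**Theorem 2.** *Under the same assumptions there is a closed set $S\subset K$, containing $a$ and $b$, such that $K\setminus S$ is a one-dimensional submanifold of class $C^{1,\gamma}$, $\gamma=\gamma(n)>0$, and the following hold.*

1. *There is $c>0$ such that, for $z\in K$ and $0<r<\operatorname{diam}K$, the set $B(z,r)\setminus S$ contains a ball of radius $cr$ centered on $K$. In particular, $S$ is nowhere dense in $K$ and $\nu(S)=0$.*
2. *$K$ has no tangent line at any point of $S\setminus\{a,b\}$.*

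**Theorem 3.** *There is $\varepsilon(n)>0$ such that, if $|a-b|\le\varepsilon(n)\operatorname{dist}(a,\partial D)$, then one can take $S=\{a,b\}$ for every minimizer.*

Thus the topological part of the conjecture holds in full. Smoothness is proved outside a null set in general, and at all interior points when $a$ and $b$ are close. We do not prove that $S=\{a,b\}$ always, and we do not go beyond the class $C^{1,\gamma}$.

Section 2 collects background. Section 3 proves Theorem 1 by combining shortcuts along quasihyperbolic geodesics with Hardy's inequality. Section 4 shows that a sufficiently flat piece of $K$ is smooth, following the excess decay scheme of De Giorgi and Allard. Section 5 uses polarization to find flat pieces in every ball, and proves Theorems 2 and 3. Section 6 lists open questions.

## 2. Condenser capacity and $n$-harmonic functions

We write $E(f;U)=\int_U|\nabla f|^n$ and $A(\xi)=|\xi|^{n-2}\xi$. The relation $X\approx Y$ means that $X/Y$ lies between two positive constants. We use freely the maximum principle, the Harnack and Caccioppoli inequalities, and interior Hölder estimates for the gradient [HKM], [Li]. We also need the following known facts.

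**Lemma 1.**

(a) *An $n$-harmonic function is real analytic where its gradient is nonzero. If $f_1\le f_2$ are $n$-harmonic and $\nabla f_1\neq0$, then $f_2-f_1$ solves a locally uniformly elliptic linear equation, so the strong maximum principle and Hopf's lemma apply to it.*

(b) ([BI]; see [Li, Chapter 4].) *If $f$ is $n$-harmonic, then $F=|\nabla f|^{(n-2)/2}\nabla f\in W^{1,2}_{\rm loc}$, and $\int\zeta^2|\nabla F|^2\le C\int|F|^2|\nabla\zeta|^2$ for compactly supported Lipschitz $\zeta$.*

(c) (Hardy's inequality [Le].) *Let $\Omega$ be bounded and open, and let every component of its complement have diameter at least $c_0\operatorname{diam}\Omega$. Then $\int|f|^n\operatorname{dist}(\cdot,\partial\Omega)^{-n}\le C(n,c_0)E(f;\Omega)$ for $f\in W_0^{1,n}(\Omega)$.*

(d) ([LN].) *A function that is positive and $n$-harmonic off a line $\ell$, and vanishes continuously on $\ell$, is a multiple of $V_\ell=\operatorname{dist}(\cdot,\ell)^{1/(n-1)}$.*

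Part (d) follows by letting the radius tend to infinity in the Hölder estimate of [LN] for ratios of such functions.

The strong comparison principle is not available at critical points. The next lemma will replace it. Weighted Poincaré inequalities were used for a similar purpose by Damascelli and Sciunzi [DS].

**Lemma 2.** *Let $f$ be $n$-harmonic in $U$, and let $\mathcal N$ be an open set with $\nabla f=0$ on $U\cap\partial\mathcal N$. Let $\zeta$ be Lipschitz, with support of diameter at most $R$, and let $\overline{\mathcal N}\cap\operatorname{supp}\zeta$ be compact in $U$. Then*
$$\int_{\mathcal N}A(\nabla f)\cdot\nabla\zeta=0,\qquad \int_{\mathcal N}|\nabla f|^n\zeta^2\le CR^2\int_{\mathcal N}|\nabla f|^n|\nabla\zeta|^2 .$$

*Proof.* The function $\chi_\epsilon=1_{\mathcal N}\min\{1,(|F|/\epsilon-1)_+\}$ is locally Lipschitz in $U$. Use $\zeta\chi_\epsilon$ in the equation and in Lemma 1(b), and apply the Poincaré inequality to $\zeta\chi_\epsilon F$. The terms containing $\nabla\chi_\epsilon$ vanish as $\epsilon\to0$. Indeed, $|F||\nabla\chi_\epsilon|\le2|\nabla F|1_{\{0<|F|<2\epsilon\}}$, and $|A(\nabla f)|\le|F|$ where $|F|\le1$. ∎

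Fix a minimizer $K$, and let $1-v$ be the potential function of $(D,K)$. Then $v$ is continuous, $0\le v<1$, $v=0$ on $K$, and $v$ is $n$-harmonic off $K$. Moreover, $\int A(\nabla v)\cdot\nabla\phi=-\int\phi\,d\nu$ for test functions $\phi$.

If $v$ vanishes on a component of $D\setminus K$, that component differs from a component of $\overline{\mathbb R}^n\setminus K$ by a compact set of capacity zero. Add these sets to $D$. Capacities do not change. Neither does $\mu_D$, since a set of capacity zero separates no domain and arcs can be pushed off it. After a Möbius transformation, we may therefore assume that $\{v=0\}$ is compact in $D\subset\mathbb R^n$.

Choose a smooth bounded domain $G$ with $\{v=0\}\subset G\Subset D$, and put $t_*=\min_{\partial G}v>0$. Minimality takes the following form.

> **(M)** If $v'\in W^{1,n}(G)$ is continuous, $v'-v$ has compact support in $G$, and $v'$ vanishes on a continuum containing $a$ and $b$, then $E(v';G)\ge E(v;G)$.

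Choose $r_0\le\operatorname{diam}K$ so that the closed $10r_0$-neighborhood of $K$ lies in $G\cap\{v<t_*\}$. Constants will depend only on $n$, the shape of $G$, and $r_0/\operatorname{diam}G$. A radius is *small* if it is less than a suitable such constant times $r_0$.

Put $d(x)=\operatorname{dist}(x,K)$ and $M(x,r)=\max_{\overline B(x,r)}v$. Since $K$ is a continuum, the boundary Hölder estimate [HKM, Chapter 6] gives $\sigma=\sigma(n)>0$ such that
$$M(z,\rho)\le C(\rho/r)^\sigma M(z,r)\qquad(z\in K,\ \rho\le r\le\operatorname{diam}K,\ B(z,r)\subset D).\tag{2.1}$$

## 3. Quasihyperbolic balls and Jordan arcs

A priori, $K$ could form walls behind which $v$ is extremely small. We exclude this first.

**Lemma 3.** *Let $0<t<t_*$, $\Omega=G\cap\{v<t\}$ and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Let $k$ be the distance from a point $z\in\Omega$ in the metric $|dx|/\delta$, and let $U_L=\{k\le L\}$. Then*
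$$W(L):=\int_{U_L}(t-v)^n\delta^{-n}\le Ct^n(1+L).$$

*Proof.* By the maximum principle, each component of $\mathbb R^n\setminus\Omega$ contains a component of $\mathbb R^n\setminus G$. So Hardy's inequality holds in $\Omega$, uniformly in $t$. Applying it to $f=t-v$ shows that $W$ is bounded.

Fix $l\ge1$ and put $U=U_{L+l}$ and $\psi=\min\{1,(L+l-k)_+/l\}$. Suppose that $K$ meets $U$. Let $K_a$ be the closure of the component of $K\setminus U$ containing $a$, or $K_a=\{a\}$ if $a\in U$. Define $K_b$ likewise. By the boundary bumping theorem, both continua meet $U$.

Join them through $z$ by a path of quasihyperbolic length at most $2(L+l)$, and cover the path by $C(L+l)$ balls $B(x_i,\delta(x_i)/4)$. This yields a Lipschitz function $0\le\chi\le1$, compactly supported in $\Omega$ and equal to $1$ on the path, with $E(\chi)\le C(L+l)$. If $K$ misses $U$, take $\chi=0$.

Put $v'=t-\max\{(1-\psi^n)f,\,t\chi\}$ in $\Omega$, and $v'=v$ elsewhere. This function vanishes on $K_a$, on the path, and on $K_b$, so it is admissible in (M). By convexity,
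$$|\nabla((1-\psi^n)f)|^n\le(1-\psi^n)|\nabla f|^n+n^nf^n|\nabla\psi|^n .$$
Hence (M) gives
$$\int\psi^n|\nabla f|^n\le n^n\int f^n|\nabla\psi|^n+Ct^n(L+l).$$
Apply Hardy's inequality to $\psi f$ and use $|\nabla\psi|\le1/(l\delta)$. We obtain
$$W(L)\le Cl^{-n}W(L+l)+Ct^n(L+l).$$
Choose $l$ with $Cl^{-n}\le1/2$ and iterate. ∎

**Lemma 4.** *If $\overline B(z,2r)\subset G\cap\{v<t_*\}$, then $M(z,2r)\le CM(z,r)$.*

*Proof.* Take $r=1$ and suppose that $M(z,2)>2^NM(z,1)$. Consider the levels $t=2^{-j}M(z,2)$, $0\le j<N$. For each of them $1\le\delta(z)\le2$. Hence $U_L\subset B(z,2e^L)$, and $\delta\ge e^{-L}$ on $U_L$.

The sets $\{t/2<v<t\}\cap B(z,2e^L)$ are disjoint. If $N\ge Ce^{2nL}$, one of them has volume at most $e^{-nL}$. For that level, Lemma 3 gives $\int_{U_L}\delta^{-n}\le C(1+L)$.

Let $L\ge2$ and apply Hardy's inequality to $(1-k/L)_+$, which is at least $1/2$ on $B(z,1/2)$. We get $c\le CL^{-n}(1+L)$. This is false for a sufficiently large constant $L$, so $N$ is bounded. ∎

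Lemma 4 shows that $\{v=0\}$ has no interior points, and so $\{v=0\}=K$. With Harnack's inequality it also gives, for $z\in K$ and small $d(x)$ and $\rho\le r$,
$$v(x)\approx M(x,2d(x)),\qquad M(z,\rho)\ge c(\rho/r)^{\sigma'}M(z,r),\tag{3.1}$$
where $\sigma'$ is a constant.

Let $B=B(z,r)$ be a small ball with $z\in K$, and let $\hat v$ be the $n$-harmonic replacement of $v$ in $B$. Then
$$E(v;B)-E(\hat v;B)\ge cM(z,r)^n,\qquad\nu(B)\approx M(z,r)^{n-1}.\tag{3.2}$$
Indeed, $\hat v\ge cM(z,r)$ on $B(z,r/2)$ by Harnack's inequality and Lemma 4. This ball contains a subcontinuum of $K$ of diameter at least $r/4$. Therefore
$$cM(z,r)^n\le c'E(\hat v-v;B)\le E(v;B)-E(\hat v;B)\le n\int(\hat v-v)\,d\nu\le nM(z,r)\nu(B).$$
The upper bound for $\nu(B)$ follows from Caccioppoli's inequality and Lemma 4. In particular, $\nu$ is doubling.

We now discretize $K$. By Lemma 4, $M(z,\min\{|z-z'|,r_0\})$ is comparable to a quasimetric on $K$. Hence some power $\beta>0$ of it is comparable to a metric $\varrho$ [He, Proposition 14.5].

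Fix a small level $t$ and put $\tau=t^\beta$. Take a maximal $\tau$-separated set $\{z_i\}$ in $(K,\varrho)$ containing $a$ and $b$, with closed Voronoi cells $C_i$. Define $r_i$ by $M(z_i,r_i)=t$. By (2.1) and (3.1), the constants can be chosen so that:

- the balls $B(z_i,cr_i)$ are disjoint and meet no $C_j$ with $j\ne i$;
- $B_i=\overline B(z_i,Cr_i)$ contains all points of $K$ within $\varrho$-distance $10\tau$ of $z_i$;
- $v\le C_1t$ on $2B_i$.

Let $\mathcal G$ be the graph in which $i$ and $j$ are adjacent when $\varrho(z_i,z_j)\le2\tau$. It is connected because $K$ is. Let $\mathcal G^+$ be the graph defined with $10\tau$ instead.

Apply Lemma 3 at the level $2C_1t$. Neighbors in $\mathcal G$ are at bounded quasihyperbolic distance, and each ball $B(z_i,cr_i)$ contributes at least $ct^n$ to $W$. Thus
$$\text{a ball of radius }L\text{ in }\mathcal G\text{ has at most }C(1+L)\text{ vertices}.\tag{3.3}$$

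**Lemma 5.** *Let $\mathcal S$ be a set of vertices, and let $\partial\mathcal S$ be the set of its outside neighbors in $\mathcal G$. If some path from $a$ to $b$ in $\mathcal G^+$ avoids $\mathcal S$, then $\#\mathcal S\le C\,\#\partial\mathcal S$.*

*Proof.* Assume $\mathcal S\neq\emptyset$ and put $K'=\bigcup_{i\notin\mathcal S}C_i$. By boundary bumping, each component of $K'$ meets a cell $C_i$ with $i\in\partial\mathcal S$. So the union of $K'$ and the balls $B_i$, $i\in\partial\mathcal S$, has at most $\#\partial\mathcal S$ components. Each edge of the given path can be bridged by one ball $B_i$. Hence at most $\#\partial\mathcal S$ further balls suffice to connect $a$ to $b$.

Replace $v$ harmonically in the balls $B(z_j,cr_j)$, $j\in\mathcal S$. By (3.2), this saves at least $ct^n\#\mathcal S$, and the new function $v'$ still vanishes on $K'$.

For each added ball, replace $v'$ in $2B_i$ by $\min\{v',C_1t(1-\chi_i)\}$, where $\chi_i$ is a standard cutoff equal to $1$ on $B_i$. Each such step costs at most $Ct^n$. Now apply (M). ∎

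**Proof of Theorem 1.** We claim that neighbors $i,j$ in $\mathcal G^+$ are at bounded distance in $\mathcal G$. Suppose that this distance $L$ is large. Consider the three $\mathcal G$-balls of radius $L/10$ centered at $i$, at $j$, and at the middle of a geodesic between them. They are disjoint and connected. Any two of them can be joined in $\mathcal G^+$ without meeting the third.

Take a path from $a$ to $b$, and reconnect its first and last visits to the union of the three balls. The resulting path in $\mathcal G^+$ avoids one of them. By (3.3), some concentric ball $\mathcal S$ of radius between $L/20$ and $L/10$ has $\#\partial\mathcal S\le C$. But $\#\mathcal S\ge L/20$, so Lemma 5 bounds $L$. This proves the claim.

Consequently, for all small $\tau$, two points of $K$ at $\varrho$-distance at most $8\tau$ are joined by a chain in $K$ with a bounded number of steps, each of size at most $2\tau$. Repeated refinement produces a path in $K$ between nearby points $z,z'$, of $\varrho$-diameter at most $C\varrho(z,z')$. By (2.1), its Euclidean diameter is at most $C|z-z'|$.

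Thus $K$ is path connected and contains a Jordan arc from $a$ to $b$. If a point of $K$ lay off this arc, harmonic replacement near it would contradict (M), by (3.2). So $K$ is this arc. Every path in $K$ from $z$ to $z'$ covers the subarc between them, which proves bounded turning. ∎

## 4. Flatness and smoothness

Put $m=n-1$ and $\alpha=1/m$. For $z\in K$ and a small ball $B(z,4r)$ not containing $a$ or $b$, define the *excess*
$$e(z,r)=\inf\|\lambda v(z+r\,\cdot)-V_\ell\|_{L^2(B(0,4))}.$$
The infimum is over $\lambda>0$ and lines $\ell$ meeting $\overline B(0,1)$.

Suppose that the excess is small. Rescale, and choose coordinates $(s,y)\in\mathbb R\times\mathbb R^m$ in which a nearly optimal line is the $s$-axis and the projection of $z$ is the origin. Write $V=|y|^\alpha$ and $\epsilon=\|v-V\|_{L^2(B(z,4))}$.

As $\epsilon\to0$, (2.1) and interior estimates give $v\to V$ uniformly on $B(0,3)$. By Harnack's inequality, $K$ converges to the axis there. By bounded turning, $K$ meets every slice $\{s\}\times\{|y|<1\}$ with $|s|\le2$. On compact sets off the axis, $v-V$ solves a uniformly elliptic equation, so it is $O(\epsilon)$ in $C^1$.

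We compare each slice with the fundamental solution $V_p(y)=|y-p|^\alpha$ of the $n$-Laplacian in $\mathbb R^m$, where $p$ is a zero of $v(s,\cdot)$. Put
$$\mathcal D(\xi,\eta)=|\xi|^n-|\eta|^n-nA(\eta)\cdot(\xi-\eta)\approx(|\xi|+|\eta|)^{n-2}|\xi-\eta|^2,$$
$$\mathcal E(s,p)=\int_{|y|<1}\mathcal D\big(\nabla v,(0,\nabla V_p)\big)\,dy,\qquad h(s)=\int_{|y|<1}|v-V|^2dy .$$
The function $u=v(s,\cdot)-V_p$ vanishes at $p$. Integration by parts therefore gives, for almost every $s$,
$$\int_{|y|<1}|\nabla v|^ndy=\mathcal E(s,p)+\Lambda(s,p),\qquad\Lambda(s,p)=\int_{|y|<1}|\nabla V_p|^n+n\int_{|y|=1}u\,A(\nabla V_p)\cdot y .\tag{4.1}$$
The term $\Lambda$ depends only on $p$ and the values of $v$ on $|y|=1$. If these values are replaced by those of $V$, it becomes a smooth, rotation invariant function of $p$. Hence
$$|\Lambda(s,p)-\Lambda(s,0)|\le C(|p|^2+\epsilon^2).\tag{4.2}$$

Let $\omega_p=|y-p|^{2-m-\alpha}\approx|\nabla V_p|^{n-2}$. The one-dimensional Hardy inequality on rays from $p$ gives
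$$\int\omega_p\frac{u^2}{|y-p|^2}\le C\mathcal E(s,p),\qquad\text{and so}\qquad\int_{|y-p|<\rho}u^2\le C\rho^{m+\alpha}\mathcal E(s,p).\tag{4.3}$$
For $\rho\le1/2$, we have $|V-V_p|\ge c|p|$ on a fixed proportion of $\{|y-p|<\rho\}$. Thus $|p|^2\le C\rho^\alpha\mathcal E+C\rho^{-m}h$. Also $\int\omega_pu^2\le C\rho^2\mathcal E+C\rho^{-m}(h+|p|^2)$. Choosing the two radii suitably, we obtain, with $N=N(n)$,
$$|p|^2+\int\omega_pu^2\le\eta\,\mathcal E(s,p)+C\eta^{-N}h(s)\qquad(0<\eta<1).\tag{4.4}$$
Choose measurably a zero $p(s)$ maximizing $\mathcal E(s,p)$, and write $\mathcal E(s)=\mathcal E(s,p(s))$.

**Lemma 6.** *If $\epsilon$ is small enough, then $\int_{-1}^1(\mathcal E(s)+|p(s)|^2)\,ds\le C(n)\epsilon^2$.*

*Proof.* Put $X(R)=\int_{-R}^R\mathcal E\,ds$, and let $1\le R<R'\le2$. Choose $s_1\in(-R',-R)$ and $s_2\in(R,R')$ with
$$\mathcal E(s_i)\le CX(R')/(R'-R),\qquad h(s_i)\le C\epsilon^2/(R'-R).$$
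The first and last points of $K$ in the cylinder $Q=[s_1,s_2]\times\{|y|\le1\}$ lie on its end faces. By bounded turning they lie on different faces. Call them $(s_i,p_i)$, and put $u_i=v(s_i,\cdot)-V_{p_i}$.

Let $q(s)$ equal $p_i$ for $|s-s_i|\le1/2$, and be affine in between. For $0<\kappa<1/2$, let $\zeta_i(s)=(1-|s-s_i|/\kappa)_+$. Let $\chi(y)$ be a cutoff equal to $0$ for $|y|\le1/2$ and to $1$ for $|y|\ge3/4$. In $Q$ put
$$v'=\chi v+(1-\chi)\big(V_{q(s)}+\zeta_1u_1+\zeta_2u_2\big).$$
This function agrees with $v$ on $\partial Q$ and vanishes on the graph of $q$. So it is admissible in (M).

Let $\mathcal E'(s)$ be the slice integral for $v'$ and the zero $q(s)$. We estimate it using $\mathcal D(\xi,\eta)\le C(|\eta|^{n-2}|\xi-\eta|^2+|\xi-\eta|^n)$, the boundedness of $u_i$, and the $C^1$ bound for $v-V$ on $|y|\ge1/2$. This gives
$$\int_{s_1}^{s_2}\mathcal E'\,ds\le C\epsilon^2+C\sum_i\Big(\kappa\,\mathcal E(s_i)+\kappa^{-n}\Big(|p_i|^2+\int\omega_{p_i}u_i^2\Big)\Big).$$
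Apply (4.1) to both $v$ and $v'$. By (M) and (4.2), $X(R)$ is at most a constant times the right side, plus $C\int_{-R'}^{R'}|p|^2ds$.

Now use (4.4) with $\eta=\kappa^{n+1}$, and take $\kappa=c(R'-R)$. We obtain
$$X(R)\le\tfrac12X(R')+C(R'-R)^{-N'}\epsilon^2 .$$
Since $X(2)<\infty$, iteration along geometrically converging radii gives $X(1)\le C\epsilon^2$. The bound for $p$ follows from (4.4). ∎

**Lemma 7.** *There are $\theta=\theta(n)\in(0,1/10)$ and $\epsilon_1>0$ such that $e(z,r)<\epsilon_1$ implies $e(z,\theta r)\le\frac12e(z,r)$.*

*Proof.* We argue by compactness. Consider a sequence of normalized functions $v$ with $\epsilon\to0$, and write $r=|y|$ and $\omega=\omega_0$. All limits are taken along a subsequence.

*The limit function.* The functions $(v-V)/\epsilon$ converge in $C^1_{\rm loc}$ off the axis to a solution $\phi$ of the linearized equation
$$\phi_{ss}+m\Big(\phi_{rr}+\frac{1-\alpha}r\phi_r\Big)+\frac1{r^2}\Delta_{\mathbb S^{m-1}}\phi=0 .\tag{4.5}$$
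The convergence is strong in $L^2(Q_1)$, where $Q_1=\{|s|<1,\ r<1\}$. Indeed, (4.3) and Lemma 6 give, for fixed $\rho$ and small $\epsilon$,
$$\int_{Q_1\cap\{r<\rho\}}|v-V|^2\le C\epsilon^2(\rho^{m+\alpha}+\rho^{m-2+2\alpha}).$$
Let $\xi(s)$ be the weak $L^2$ limit of $p(s)/\epsilon$, and put $U=\phi+\xi\cdot\nabla_yV$. By lower semicontinuity,
$$\int_{Q_1}\omega\big(\phi_s^2+|\nabla_yU|^2+U^2/r^2\big)+\int_{-1}^1|\xi|^2ds\le C .\tag{4.6}$$

Expand $\phi$ in spherical harmonics of $y/r$. Write the coefficient of a harmonic of degree $k$ as $r^{\beta_k}\psi(s,r)$, where $m\beta_k(\beta_k-\alpha)=k(k+m-2)$. We choose the roots
$$\beta_0=\alpha,\qquad\beta_1=\alpha-1,\qquad\beta_k>1\quad(k\ge2).$$
Put $\mathsf a=1-\alpha+2\beta_k$. The term $\xi\cdot\nabla_yV$ has degree $k=1$ and adds to $\psi$ a function of $s$ alone. So (4.6) gives $\int r^{\mathsf a}|\nabla\psi|^2\,ds\,dr<\infty$ for every $k$.

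*The condition on the axis.* We claim that
$$\int r^{\mathsf a}(\psi_s\zeta_s+m\psi_r\zeta_r)\,ds\,dr=0\tag{4.7}$$
for smooth test functions $\zeta$, which need not vanish at $r=0$. For $\zeta$ supported in $r>0$, this is (4.5). If $k\ne1$, then $\mathsf a>1$, and the general case follows by cutting off near $r=0$.

For $k=1$ we use minimality. Composing $v$ with the flow of a vector field $Y\in C_0^\infty(Q_1)$ gives
$$\int T:DY=0,\qquad T=|\nabla v|^nI-n|\nabla v|^{n-2}\nabla v\otimes\nabla v .$$
Take $Y=\eta(s)\chi(r)e_i$, where $e_i$ is the direction of $y_i$ and $\chi=1$ near $r=0$. The same integral vanishes for $V$. Subtract it and divide by $\epsilon$. By Lemma 6 and the Cauchy–Schwarz inequality, the contribution of $\{r<\rho\}$ is at most
$$C\epsilon^{-1}\int_{Q_1\cap\{r<\rho\}}|\nabla v|^{n-1}|v_s|\le C(\rho^\alpha+\epsilon^2)^{1/2}.$$
We may therefore pass to the limit:
$$\int|\nabla V|^{n-1}\Big[\eta\chi'\Big((n-2)\frac{y_i}r\phi_r+\phi_{y_i}\Big)+\eta'\chi\,\frac{y_i}r\phi_s\Big]=0 .$$
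Let $f=r^{\alpha-1}\psi$ be the spherical mean of $\phi y_i/r$. The spherical mean of $\phi_{y_i}$ is $f_r+(m-1)f/r$. So the mean of the bracket is $r^{\alpha-1}(m\psi_r\eta\chi'+\psi_s\eta'\chi)$. As $|\nabla V|^{n-1}r^{m-1}$ is constant, this is (4.7) for $\zeta=\eta\chi$. Such products span a dense set of test functions, which proves the claim.

*Expansion and decay.* Use polar coordinates $(R,\vartheta)$ in the half-plane of $(s,r/\sqrt m)$. Expand $\psi$ in the Gegenbauer polynomials of $\cos\vartheta$ associated with the weight $\sin^{\mathsf a}\vartheta$. By (4.7), the $j$-th coefficient solves an Euler equation with solutions $R^j$ and $R^{-j-\mathsf a}$. The second solution is excluded by finite energy or, when $j=0$, by (4.7) with a radial test function.

Thus $\phi$ is a sum of homogeneous functions of degrees $\beta_k+j$, orthogonal in $L^2(\omega\,dx)$ on each ellipsoid $\{R<R_0\}$. The terms of degree at most $\alpha$ add up to
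$$P=c_0V-(\xi_0+s\xi_1)\cdot\nabla_yV .$$
All other terms have degree greater than $1$. Since $\int_{Q_1}\omega\phi^2\le C$ by (4.6), orthogonality gives
$$\int_{B(0,5\theta)}\omega|\phi-P|^2\le C\theta^{5-\alpha},\qquad\text{and hence}\qquad\int_{B(0,5\theta)}|\phi-P|^2\le C\theta^{n+2}.$$

Let $\ell'$ be the line $y=\epsilon(\xi_0+s\xi_1)$. Since $V\in W^{1,2}_{\rm loc}$, we have $((1+c_0\epsilon)V_{\ell'}-V)/\epsilon\to P$ in $L^2_{\rm loc}$. Also $z\to0$. Therefore $e(z,\theta)\le(C\theta^{1-\alpha}+o(1))\epsilon$, with $C=C(n)$. We may take $\epsilon\le2e(z,1)$, so a sufficiently small $\theta$ proves the lemma. ∎

**Corollary 1.** *There are $\epsilon_0,c>0$ such that, if $e(z,r)<\epsilon_0$, then $K\cap B(z,cr)$ is a submanifold of class $C^{1,\gamma}$, where $\theta^\gamma=1/2$.*

*Proof.* Take $r=1$. For $z'\in K\cap B(z,1/2)$ we have $e(z',1/2)<\epsilon_1$. So $e(z',\rho)\le C\epsilon_0\rho^\gamma$ for $\rho\le1/2$.

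For lines meeting a fixed ball, $\|\lambda V_\ell-V_{\ell'}\|_{L^2}$ controls the distance between $\ell$ and $\ell'$ in that ball, uniformly in $\lambda>0$. This follows from compactness and the linear independence of $V$, $V_{y_i}$ and $sV_{y_i}$.

Hence the approximating lines converge to a line $T(z')$ through $z'$, with error $C\epsilon_0\rho^{1+\gamma}$ at scale $\rho$. Compare two points $z',z''$ at the scale $\rho=|z'-z''|$. The directions of $T(z')$ and $T(z'')$ differ by at most $C\epsilon_0\rho^\gamma$, and $\operatorname{dist}(z'',T(z'))\le C\epsilon_0\rho^{1+\gamma}$. Thus near $z$ the arc $K$ is a $C^{1,\gamma}$ graph. ∎

## 5. Polarization and infinitesimally small arcs

It remains to find balls with small excess. A *blow-up* is a nonzero locally uniform limit $w$ of functions $\lambda_jv(z_j+r_jO_jx)$, where $\lambda_j>0$, $O_j$ is orthogonal, $d(z_j)=O(r_j)$, and $r_j/\operatorname{dist}(z_j,\{a,b\})\to0$. We write $\Gamma=\{w=0\}$, and use $d$, $M$, $\nu$ and $e$ for the corresponding objects of $w$.

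**Lemma 8.** *The set $\Gamma$ is a properly embedded curve homeomorphic to $\mathbb R$. The function $w$ is $n$-harmonic off $\Gamma$, and the estimates (2.1), (3.1) and (3.2) hold at all scales. Blow-ups with $0\in\Gamma$ and $M(0,1)=1$ form a compact family. Finally, no compactly supported change of $w$ lowers its energy if the new function vanishes on a path obtained from $\Gamma$ by altering a compact subarc.*

*Proof.* By bounded turning and (3.2), the subarc between $z$ and $z'$ has measure comparable to $M(z,|z-z'|)^{n-1}$. So the parametrizations of the rescaled arcs by equilibrium measure are locally uniformly bi-Hölder. Together with (2.1) and (3.1), this gives the compactness and the description of $\Gamma$.

The rescaled functions $v_j$ converge in $C^1_{\rm loc}$ off $\Gamma$. Testing with $\chi(\tau-v_j)_+$, for a cutoff $\chi$, shows that their energy in $\{v_j<\tau\}$ is locally $O(\tau)$. Hence they converge in $W^{1,n}_{\rm loc}$, and the estimates pass to the limit.

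Let $w'$ be a competitor. Choose a long compact subarc of its path, containing the altered part, such that the remaining tails of the rescaled arcs miss $\operatorname{supp}(w'-w)$. This is possible by bounded turning. Let $\chi$ be a cutoff equal to $1$ near that subarc. For large $j$, the function $(v_j+w'-w-\tau\chi)_+$ is admissible in (M). Let $j\to\infty$ and then $\tau\to0$. ∎

Let $\mathcal F$ be the family of blow-ups with $e(z,r)\ge\epsilon_0$ for all $z\in\Gamma$ and $r>0$. It is closed under similarities, positive multiples and limits as in Lemma 8. We shall prove that it is empty.

Assume otherwise. In the spirit of Federer's dimension reduction, let $k$ be the least dimension of a plane containing the curve $\Gamma$ of some member of $\mathcal F$. By Lemma 1(d), $k\ge2$. Let $\mathcal F_k$ consist of the members with $\Gamma\subset\mathbb R^k\times\{0\}$. Lemmas 9–12 concern this family.

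Let $\Pi=\{x_1=0\}$ and $H=\{x_1>0\}$, and let a star denote reflection in $\Pi$. Put
$$\Phi=|\nabla w|+|\nabla w^*|,\qquad h=\max\{0,\sup\nolimits_\Gamma x_1\},\qquad H_w=\{x\in H:d(x)>h\}.$$
For $x\in H_w$, let $O(x)$ be the component of $H\cap\{w<2w(x)\}$ containing $x$, and let $O'(x)=O(x)\cap\{w>w(x)/2\}$. In the compactness arguments below we use only dilations, positive multiples, and translations parallel to $\mathbb R^k\cap\Pi$.

**Lemma 9.** *We have $\nu(\Pi)=0$. For $x\in H_w$ we have $w^*(x)\le Cw(x)$, $O(x)\subset B(x,Cd(x))$, and $d\approx d(x)$ on $O'(x)$.*

*Proof.* If $\nu(\Pi)>0$, blow up at a density point of $\Gamma\cap\Pi$. Since $\nu$ is doubling, the limit curve lies in $\mathbb R^k\cap\Pi$. This contradicts the choice of $k$.

For $x\in H_w$ we have $|x-x^*|\le4d(x)$. So $w^*(x)\le Cw(x)$ by the doubling estimates.

Suppose that in a sequence of examples $O(x_j)$ contains a path from $x_j$ of diameter $R_j$, with $R_j/d(x_j)\to\infty$. Rescale so that $R_j=1$ and $M(x_j,1)=1$. By (2.1), $w_j(x_j)\to0$. The limit has $h=0$, and the paths converge to a nondegenerate continuum in $\Gamma\cap\overline H\subset\Pi$. This is a subarc of positive measure, which is impossible. The last assertion now follows from (2.1). ∎

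**Lemma 10.** *Let $h=0$, $\lambda\ge1$, and $w^*\le\lambda w$ in $H$. Then $w^*<\lambda w$ at each point of $H$ where $\nabla w\ne0$. If $\lambda=1$, then $\partial_1w>0$ at each point of $\Pi\setminus\Gamma$ where $\nabla w\neq0$.*

*Proof.* Otherwise, by Lemma 1(a) and analytic continuation, $w^*=\lambda w$ on a component $\mathcal N$ of $\{\nabla w\ne0\}\setminus\Gamma$ that meets $H$. Then $\overline{\mathcal N}\cap\Gamma\subset\Gamma\cap\Gamma^*\subset\Pi$. If $\lambda>1$, then $\mathcal N\subset H$.

Fix $x\in\mathcal N\cap H$ and put $\mathcal N'=\mathcal N\cap(O(x)\cup O(x)^*)$. This set is bounded by Lemma 9. For $\phi\in C_0^\infty(0,2w(x))$, apply Lemma 2 to the even extension of $\phi(w)1_{O(x)}$. We get $\int_{\mathcal N'}\phi'(w)|\nabla w|^n=0$. Hence there is $c_1>0$ such that
$$E(w;\mathcal N'\cap\{w<\tau\})=c_1\tau\qquad(0<\tau<2w(x)).$$

Let $\chi\ge0$ be a cutoff equal to $1$ near the compact set $\overline{\mathcal N'}\cap\Gamma\subset\Pi$. Testing the equation with $\chi(\tau-w)_+$ gives, as $\tau\to0$,
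$$c_1\tau\le\int_{\{w<\tau\}}\chi|\nabla w|^n=\tau\Big(\int\chi\,d\nu+o(1)\Big).$$
So $c_1\le\nu(\Pi)=0$, a contradiction. ∎

Fix $c>0$ so that $2/3\le w/w(x)\le3/2$ on $B(x,cd(x))$. For a function $f$ on $H$ put
$$[f](x)=w(x)^{-n}\int_{H\cap B(x,cd(x))}\Phi^nf^2 .$$
By Caccioppoli's inequality, $[1]$ and $[w^*/w]$ are bounded on $H_w$. By Lemma 9, $O'(x)$ is covered by boundedly many of these balls with centers in $O'(x)$. So
$$\int_{O'(x)}\Phi^nf^2\le Cw(x)^n\sup\nolimits_{O'(x)}[f].\tag{5.1}$$
Let $\phi_0\in C_0^\infty(1/2,2)$ equal $1$ on $[2/3,3/2]$, and put $\phi_x=\phi_0(w/w(x))1_{O(x)}$. The point of this cutoff is that its gradient is small wherever that of $w$ is.

**Lemma 11.** *Let $1\le\lambda\le C$, $g=(w^*-\lambda w)_+$ and $O'(x)\subset H_w$. Then*
$$\int_H\Phi^{n-2}|\nabla g|^2\phi_x^2\le Cw(x)^n\sup\nolimits_{O'(x)}[g/w].\tag{5.2}$$
*If also $\Phi\le\eta w/d$ on $O'(x)\cap\{g>0\}$, then $[g/w](x)\le C\eta^2\sup_{O'(x)}[g/w]$.*

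*Proof.* Normalize so that $w(x)=d(x)=1$. The function $\psi=g\phi_x$ vanishes on $\Pi$; extend it by zero. Both $w$ and $w^*$ are positive, hence $n$-harmonic, near its support. Test the difference of the equations for $w^*$ and $\lambda w$ with $g\phi_x^2$. This gives
$$\int\Phi^{n-2}|\nabla g|^2\phi_x^2\le C\int\Phi^{n-2}g^2|\nabla\phi_x|^2\le C\int_{O'(x)}\Phi^ng^2,$$
and (5.2) follows from (5.1). The same bound holds for $\int\Phi^{n-2}|\nabla\psi|^2$.

Finally, Lemma 2, applied to $w$ and to $w^*$ with $\mathcal N=\mathbb R^n$, gives
$$\int\Phi^n\psi^2\le C\int\Phi^n|\nabla\psi|^2\le C\eta^2\int\Phi^{n-2}|\nabla\psi|^2 .\qquad∎$$

**Lemma 12.** (a) *If $h=0$, then $w^*\le w$ in $H$.*

(b) *For each $\eta>0$ there is $L$ such that $\Phi\le\eta w/d$ at all points of $H$ where $w^*>w$ and $d>Lh$.*

*Proof.* (a) Let $\Lambda$ be the supremum of $w^*/w$ over $H$ and over all members of $\mathcal F_k$ with $h=0$. It is finite by Lemma 9. Suppose that $\Lambda>1$.

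For each $\eta>0$ there is $\lambda\in(1,\Lambda)$ such that $\Phi\le\eta w/d$ on $H\cap\{w^*>\lambda w\}$ for all these members. Otherwise, normalize the offending points by $d=w=1$ and pass to a limit. We obtain a point of $H$ where $w^*=\Lambda w$ and $\nabla w^*=\Lambda\nabla w\ne0$, contrary to Lemma 10.

For small $\eta$, Lemma 11 now gives $\sup_H[g/w]\le\frac12\sup_H[g/w]$. So $\Phi=0$ on $\{g>0\}$. Then $g$ is constant in $H$, and it is zero because it vanishes on $\Pi$. Thus $\Lambda\le\lambda$, a contradiction.

(b) Otherwise the same normalization gives a limit with $h=0$ and a point $x\in\overline H\setminus\Gamma$ where $w^*\ge w$ and $\Phi>0$. By (a) and Lemma 10, $x\in\Pi$ and $\partial_1w(x)>0$. The convergence is $C^1$ near $x$. So the approximating functions satisfy $w_j>w_j^*$ in $H$ near $x$, a contradiction. ∎

The next lemma describes what equality in polarization forces. Its proof is local and applies equally to reflection in a sphere.

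**Lemma 13.** *Suppose that $\max\{w,w^*\}$ is $n$-harmonic in $H$. Let $P=H\cap\{w^*>w\}$. Let $\mathcal N$ be the open set consisting of $P$, $P^*$, and the centers in $\Pi$ of half-balls contained in $P$. Then $\nabla w=0$ on $\partial\mathcal N\setminus\Gamma$.*

*Proof.* On $\partial\mathcal N$ we have $w=w^*$. Put $W=\max\{w,w^*\}$.

At a point of $H\setminus\Gamma$ where $w=w^*$, the gradients of $w$, $w^*$ and $W$ coincide. If they are nonzero, Lemma 1(a) shows that the three functions agree nearby. Then neither this point nor its reflection lies on $\partial\mathcal N$.

Near a point of $\Pi\setminus\Gamma$ with $\nabla w\ne0$, the function $W-w$ is either zero or positive throughout a half-ball. So this point is not on $\partial\mathcal N$ either. ∎

**Proof of Theorem 2.** We first derive a contradiction from $\mathcal F\ne\emptyset$.

**(1)** Take a member of $\mathcal F_k$ and a point of $\mathbb R^k\setminus\Gamma$. Blow up at a nearest point of $\Gamma$, then rotate and translate. We obtain $w\in\mathcal F_k$ with $h=1$ and $e_1\in\Gamma$.

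Put $g=(w^*-w)_+$ and $I(R)=\sup\{[g/w](x):x\in H,\ d(x)\ge R\}$. By Lemmas 9, 11 and 12(b), for every $\eta>0$ we have $I(CR)\le C\eta^2I(R)$ for all large $R$. Here $C$ does not depend on $\eta$. So $I(R)$ decays faster than every power of $R$.

**(2)** For large $R$, choose $x_R\in H\cap B(0,R)$ so that $w\le\frac54t$ on this half-ball, where $t=w(x_R)$. By (2.1) and (3.1), $d(x_R)\approx R$ and $t\le CR^{\sigma'}$.

Let $\zeta_R=\zeta_0(w/t)1_{O(x_R)}$, where $0\le\zeta_0\le1$ is smooth, equals $1$ on $[0,5/4]$, and vanishes on $[3/2,\infty)$. Define a partial polarization $w_R$ of $w$ by
$$w_R=w+\zeta_Rg,\qquad w_R^*=w^*-\zeta_Rg\qquad\text{in }H.$$
It vanishes on the path obtained by reflecting the components of $\Gamma\cap H$ that lie in $O(x_R)$. This path misses $H\cap B(0,R)$.

Where $\zeta_R$ equals $0$ or $1$, the sum of the energy densities at $x$ and $x^*$ is unchanged. Elsewhere it increases by at most $C\Phi^{n-2}(|\nabla g|^2+\Phi^2g^2/t^2)$. By (5.1) and (5.2), the total increase is at most $Ct^nI(cR)$, which tends to zero.

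It follows that $\max\{w,w^*\}$ is $n$-harmonic in $H$. Otherwise harmonic replacement in a fixed ball would lower the energy of $w_R$ by a fixed amount, contradicting Lemma 8. In particular this maximum is positive in $H$, so $e_1$ belongs to the set $P$ of Lemma 13.

**(3)** Let $\mathcal N$ be as in Lemma 13. Apply the second part of Lemma 2 to $w$ and the even extension of $\phi_x$. For large $d(x)$, Lemma 12(b) gives
$$\int_P\Phi^n\phi_x^2\le Cd(x)^2\int_P\Phi^n|\nabla\phi_x|^2\le C\eta^2\int_{P\cap O'(x)}\Phi^n .$$
By (5.1), $[1_P](x)\le C\eta^2\sup_{O'(x)}[1_P]$. As in step (1), $[1_P](x)$ decays faster than every power of $d(x)$.

Now extend $\zeta_R$ evenly, apply the first part of Lemma 2 to $\zeta_R(w-\tau)_+$, and let $\tau\to0$. We obtain
$$\int_{\mathcal N}\zeta_R|\nabla w|^n\le\int_{\mathcal N}w|\nabla w|^{n-1}|\nabla\zeta_R|\le C\int_{P\cap O'(x_R)}\Phi^n\longrightarrow0\qquad(R\to\infty).$$
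So $w$ is constant near $e_1\in\Gamma$, which is impossible. Hence $\mathcal F=\emptyset$.

**(4)** Let $S$ consist of $a$, $b$, and the points near which $K$ is not a $C^{1,\gamma}$ submanifold. Suppose that assertion 1 fails with $c=1/j$ in balls $B(z_j,r_j)$. Choose points of $K\cap B(z_j,r_j/2)$ at distance at least $r_j/20$ from $a$ and $b$, and blow up there at the scale $r_j/\sqrt j$. By Corollary 1, no ball of the limit has excess less than $\epsilon_0$. So the limit belongs to $\mathcal F$, a contradiction. The equality $\nu(S)=0$ follows from the density theorem for doubling measures.

If $K$ has a tangent line at $z\neq a,b$, then the curve of a blow-up at $z$ is that line. By Lemma 1(d) and Corollary 1, $z\notin S$. ∎

By [PS, Lemma 9], a closed ball in $D$ containing $a$ and $b$ contains some minimizer. For Theorem 3 we need it to contain all of them.

**Lemma 14.** *If $\overline B\subset D$ is a closed ball containing $a$ and $b$, then every minimizer $K$ lies in $\overline B$.*

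*Proof.* Extend $v$ by $1$ outside $D$, and let a star denote reflection in $\partial B$. Let $\tilde v$ equal $\min\{v,v^*\}$ in $B$ and $\max\{v,v^*\}$ outside $B$. It has the same energy as $v$. It vanishes on the continuum $\tilde K\subset\overline B$ obtained by reflecting $K\setminus\overline B$, and $1-\tilde v$ is admissible for $(D,\tilde K)$.

By minimality, $1-\tilde v$ is the potential function of this condenser. So $\max\{v,v^*\}$ is $n$-harmonic and positive in $D\setminus\overline B$.

Define $P=\{x\in D\setminus\overline B:v^*>v\}$ and $\mathcal N$ as in Lemma 13. Then $K\setminus\overline B\subset P$. By Lemmas 2 and 13, the field $1_{\mathcal N}A(\nabla v)$ is divergence free in $U=(D\cap D^*)\setminus K$.

On $\mathcal N$, both $v$ and $v^*$ are at most $t_1=\max_{\overline B}v<1$. Let $\phi$ be smooth, equal to $1$ on $[0,t_1]$ and to $0$ near $1$. Then $v\,\phi(v)\phi(v^*)$ is a limit in the energy norm of test functions in $U$, and it equals $v$ on $\mathcal N$. Hence $E(v;\mathcal N)=0$. Since $v$ is not constant near any point of $K$, we conclude that $K\setminus\overline B=\emptyset$. ∎

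**Proof of Theorem 3.** Normalize so that $|a-b|=1$ and $B(a,R)\subset D$, with $R$ large. Apply Lemma 14 to all balls of radius $R/3$ whose boundaries pass through $a$ and $b$. We obtain
$$\operatorname{dist}(z,[a,b])\le CR^{-1}\operatorname{dist}(z,\{a,b\})\qquad(z\in K).\tag{5.3}$$
Take $G=B(a,3)$. Harnack's inequality on $\partial G$ gives $v\le Ct_*$ in $G$. By (2.1), we may take $r_0=r_0(n)$. So all the constants of Sections 3 and 4 depend only on $n$, and the compactness in Lemma 8 applies to sequences of such minimizers.

Suppose that there are examples with $R_j\to\infty$ and points $z_j\in S_j\setminus\{a,b\}$. Rescale about $z_j$ by $r_j=R_j^{-1/2}\operatorname{dist}(z_j,\{a,b\})$. By (5.3), the limit curve is a straight line. Lemma 1(d) gives $e(z_j,r_j)\to0$, which contradicts Corollary 1. ∎

## 6. Open questions

The following parts of the conjecture remain open.

**Problem 1.** Is $S=\{a,b\}$ for every minimizer? By Lemma 1(d) and Corollary 1, this is equivalent to the assertion that the curve of every blow-up at a fixed interior point of $K$ is a straight line. Our argument does not exclude blow-ups contained in no half-space, such as logarithmic spirals.

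**Problem 2.** Is $K\setminus S$ real analytic? What is the regularity of $K$ at its endpoints?
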